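\documentclass{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Phyl}{\mathrm{Phyl}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\maps}{\colon}
\newcommand{\define}[1]{{\bfseries\boldmath #1}}
\newcommand{\oper}[1]{\langle #1 \rangle}

\title{Reading Edge Lengths from the Phylogenetic Operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baez and Otter proved that the operations of the topological operad $\Com + [0,\infty)$ are phylogenetic trees, and that for $n \ge 2$ the $n$-ary operations form a space homeomorphic to $\T_n \times [0,\infty)^{n+1}$, with $\T_n$ the Billera--Holmes--Vogtmann tree space. We give a short, self-contained proof of both facts. The idea is to let the operad act on an explicit commutative semigroup that keeps a record of elapsed time. Evaluating an operation at one well-chosen tuple of points returns the edge lengths of its tree, and does so continuously. This one map shows both that different trees give different operations and that the topology is the expected one.
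\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

An ancestral species can be named by listing its living descendants. If we also say how long each species lasted, we have described a whole evolutionary tree. For example, in this tree the species named $\{1,2\}$ lasted for a time $s$:
\[
\begin{tikzpicture}[scale=0.75]
\node at (0,1) {$\bullet$};
\node at (-1,2) {$\bullet$};
\node at (-2,3.35) {$1$};
\node at (0,3.35) {$2$};
\node at (2,3.35) {$3$};
\node at (0,-0.35) {$0$};
\node at (-1.8,2.4) {$a$};
\node at (-0.2,2.4) {$b$};
\node at (1.3,1.9) {$c$};
\node at (-0.8,1.35) {$s$};
\node at (0.3,0.5) {$r$};
\draw (0,0) -- (0,1) -- (-2,3);
\draw (-1,2) -- (0,3);
\draw (0,1) -- (2,3);
\end{tikzpicture}
\]
The entire tree is recorded in its `length vector'
\[ a\,\delta_{\{1\}} + b\,\delta_{\{2\}} + c\,\delta_{\{3\}} + s\,\delta_{\{1,2\}} + r\,\delta_{\{1,2,3\}} , \]
where we use one basis vector $\delta_A$ for each nonempty set $A$ of leaves.

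Two things happen in such a tree: lineages branch, and time passes. Baez and Otter \cite{BO} model branching by the operad $\Com$, which has a single operation of each positive arity and none of arity zero. They model time by the additive monoid $[0,\infty)$, seen as an operad concentrated in arity one. Their \define{phylogenetic operad} is the coproduct of topological operads
\[ \Phyl = \Com + [0,\infty) . \]
Any tree with edge lengths names an operation of $\Phyl$. If we write the operations of $\Com$ as products and the operation $t \in [0,\infty)$ as $\phi_t$, the tree above names
\begin{equation}
\label{eq:example}
\phi_r\Bigl( \phi_s\bigl( \phi_a(x_1)\, \phi_b(x_2) \bigr)\, \phi_c(x_3) \Bigr).
\end{equation}
It is not hard to see that every operation has such a name. But a coproduct is specified only by a universal property, so two questions remain:
\begin{itemize}
\item Can different phylogenetic trees name the same operation?
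\item Which topology does the coproduct put on the set of trees?
\end{itemize}
The two main results of \cite{BO} answer these. Operations correspond bijectively to phylogenetic trees, and the space of operations is the product of an orthant with the tree space of Billera, Holmes and Vogtmann \cite{BHV}. For the first result, Baez and Otter describe free operads and general coproducts in terms of trees, and then bring trees to a normal form using Newman's Lemma \cite[Secs.\ 4--6]{BO}. For the second, they compute a basis for a quotient topology \cite[App.\ A]{BO}.

Here we settle both questions with one algebra of $\Phyl$. As Baez and Otter point out, an algebra of a coproduct is an algebra of each summand, and the two structures need not be related. So any commutative topological semigroup with a continuous action of $[0,\infty)$ on its underlying space will do. Ours consists of pairs $(A,u)$, with $A$ a nonempty set of leaves and $u$ a vector, and its operations are
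\[ (A,u)\,(B,v) = (A \cup B,\, u+v), \qquad \phi_t(A,u) = (A,\, u + t\delta_A) . \]
Substituting $(\{i\},0)$ for $x_i$ in \eqref{eq:example}, we get a pair whose second entry is exactly the length vector. The same happens for every tree. Thus the length vector is a function of the \emph{operation}, and it is automatically a continuous one. The inverse function is continuous too, because on each of finitely many closed orthants it is given by a formula like \eqref{eq:example}.

The strategy is borrowed from van der Waerden \cite{vdW}, who told reduced words in a free product of groups apart by letting them act on a set. Several other ingredients are also old. Trees with edge lengths, in which edges of length zero may be contracted, entered operad theory through the work of Boardman and Vogt \cite{BV}. Describing a tree by sets of leaves is standard in phylogenetics \cite[Chap.\ 3]{SS}, and was used for operads by Getzler and Jones \cite{GJ}. The comparison between the metric on tree space and the Euclidean distance of length vectors is due to Amenta, Godwin, Postarnakevich and St.\ John \cite{AGPS}. We prove what we need from these sources. Our contribution is the algebra above, together with its use to obtain the normal form and the topology at once.

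Another approach would be to define an operad directly in terms of trees, as Yau does \cite[Sec.\ 3.6]{Yau}, and then identify it with the coproduct. That requires checking the operad axioms, the continuity of grafting, and the universal property. None of these checks is needed here, since we never construct an operad of trees. On the other hand, our argument is tailored to $\Phyl$, and does not give the description of arbitrary coproducts found in \cite{BO}.

In Section \ref{sec:trees} we state the two results, as Theorems \ref{thm:bijection} and \ref{thm:homeo}. In Section \ref{sec:onto} we show that every operation comes from a tree. We introduce the algebra and prove Theorem \ref{thm:bijection} in Section \ref{sec:algebra}, and we prove Theorem \ref{thm:homeo} in Section \ref{sec:topology}. For completeness, Appendix \ref{app:existence} recalls why the coproduct exists.

\section{Trees and the operations they name}
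\label{sec:trees}

Our operads are unital, symmetric and topological. We work with compactly generated Hausdorff spaces, and form products, subspaces and mapping spaces in that category. The proofs apply equally to the category of all topological spaces, since the only mapping spaces we use are those between locally compact Hausdorff spaces, with the compact-open topology. We write $[n] = \{1,\dots,n\}$.

We use the trees of \cite{BO}, except that it is convenient to allow any finite set $S$ of positive integers as the set of leaves.

\begin{defn}
An \define{$S$-tree} consists of a finite set $V$ of \define{vertices} and, for each $w \in V \sqcup S$, one \define{edge} with source $w$ and target in $V \sqcup \{0\}$. Exactly one edge, the \define{root edge}, must have target $0$, and following edges from any $w$ must eventually lead to $0$. We call $0$ the \define{root} and the elements of $S$ \define{leaves}. An \define{$n$-tree} is an $[n]$-tree.
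\end{defn}

An isomorphism of $S$-trees is a renaming of the vertices. The \define{children} of a vertex are the edges having it as target, and a tree is \define{reduced} if each vertex has at least two children. An edge is \define{internal} if both its ends are vertices, and \define{external} otherwise. To \define{contract} an internal edge is to delete it and merge its ends; this keeps a reduced tree reduced.

\begin{defn}
A \define{weighted $S$-tree} $(T,\ell)$ is a reduced $S$-tree $T$ with a \define{length} $\ell(e) \in [0,\infty)$ for each edge $e$. A \define{phylogenetic $n$-tree} is a weighted $n$-tree, taken up to length-preserving isomorphism, whose internal edges all have positive length. It is a \define{metric $n$-tree} if moreover its external edges all have length zero.
\end{defn}

Let $\T_n$ be the set of metric $n$-trees. Each reduced $n$-tree gives a Euclidean orthant in $\T_n$: assign arbitrary nonnegative lengths to its internal edges, and contract those of length zero. The distance $d(x,y)$ of Billera, Holmes and Vogtmann \cite{BHV} is the infimum of the lengths of paths from $x$ to $y$ made of finitely many straight segments, each lying in one orthant. We give $\T_n$ the topology of this metric.

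Next we need notation for operations. Let $\Phyl_S$ be a copy of $\Phyl_{|S|}$ in which the inputs are named by the elements of $S$, in increasing order. Let $x_i \in \Phyl_{\{i\}}$ be the identity operation. Suppose $S$ is the disjoint union of $S_1, \dots, S_k$. Given $f \in \Phyl_k$ and $g_j \in \Phyl_{S_j}$, we write $f(g_1,\dots,g_k) \in \Phyl_S$ for their composite, with its inputs permuted into increasing order. The operad axioms say that this behaves like ordinary substitution into a function of named variables.

We write this composite as $g_1 \cdots g_k$ when $f$ is the $k$-ary operation of $\Com$, and as $\phi_t(g_1)$ when $f$ is $t \in [0,\infty)$. Both are jointly continuous in all their arguments, including $t$. Since $\Com$ has only one operation of each positive arity, products may be reordered and rebracketed freely. We also have
\[ \phi_s(\phi_t(g)) = \phi_{s+t}(g), \qquad \phi_0(g) = g . \]

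\begin{defn}
\label{defn:operation}
Given a weighted $S$-tree $(T,\ell)$, define an operation $f_e$ for each edge $e$, working down from the leaves:
\[
f_e = \begin{cases}
\phi_{\ell(e)}(x_i) & \text{if the source of $e$ is the leaf $i$,} \\
\phi_{\ell(e)}(f_{e_1} \cdots f_{e_k}) & \text{if the source of $e$ is a vertex with children $e_1, \dots, e_k$.}
\end{cases}
\]
The \define{operation named by $(T,\ell)$}, written $\oper{T,\ell} \in \Phyl_S$, is $f_e$ for the root edge $e$.
\end{defn}

\noindent
For fixed $T$, the operation $\oper{T,\ell}$ depends continuously on $\ell$, since it is built by finitely many continuous steps.

We can now state the results of Baez and Otter \cite[Thms.\ 9 and 11]{BO}.

\begin{theorem}
\label{thm:bijection}
For each $n \ge 0$, the map $(T,\ell) \mapsto \oper{T,\ell}$ is a bijection from the set of phylogenetic $n$-trees to $\Phyl_n$.
\end{theorem}

\begin{theorem}
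\label{thm:homeo}
Separating the internal edge lengths of a phylogenetic tree from the external ones gives homeomorphisms
\[ \Phyl_n \cong \T_n \times [0,\infty)^{n+1} \quad (n \ne 1), \qquad \Phyl_1 \cong \T_1 \times [0,\infty). \]
\end{theorem}

The operad structure on trees can then be read off from Definition \ref{defn:operation}. Permuting inputs relabels leaves. Substituting $\oper{T',\ell'}$ for $x_i$ replaces $\phi_{\ell(e)}(x_i)$ by $\phi_{\ell(e)}(\oper{T',\ell'})$. So it grafts $T'$ onto the leaf $i$, adding the lengths of the two edges that merge. If the merged edge is internal and has length zero we contract it, which the next lemma permits.

\section{Generating the operations}
\label{sec:onto}

We begin with the easy half of Theorem \ref{thm:bijection}.

\begin{lemma}
\label{lem:onto}
Contracting an internal edge of length zero does not change $\oper{T,\ell}$. Every operation in $\Phyl_n$ is named by a phylogenetic $n$-tree.
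\end{lemma}

\begin{proof}
If $e$ is internal and $\ell(e) = 0$, then $f_e = f_{e_1} \cdots f_{e_k}$. Contracting $e$ replaces the factor $f_e$, in the product formed at the target of $e$, by the $k$ factors $f_{e_1}, \dots, f_{e_k}$. This leaves the product unchanged.

Call an operation in $\Phyl_S$ \define{expressible} if it can be built from the $x_i$ with $i \in S$, each used once, by binary products and the maps $\phi_t$. Renaming variables in such an expression, or substituting one expression into another, gives an expression of the same kind. So the expressible operations form a suboperad $Q \subseteq \Phyl$, which we give the subspace topology. It contains the images of $\Com$ and $[0,\infty)$. The universal property therefore gives a morphism $\Phyl \to Q$, and by uniqueness its composite with the inclusion $Q \to \Phyl$ is the identity. Hence every operation is expressible.

By induction on its expression, every operation is named by a weighted tree:
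\begin{itemize}
\item $x_i$ is named by a single edge of length zero;
\item $\phi_t(\oper{T,\ell})$ is named by $(T,\ell)$ with its root edge lengthened by $t$;
\item $\oper{T,\ell}\,\oper{T',\ell'}$ is named by the tree in which the root edges of $T$ and $T'$ end at a new vertex, which is the source of a new root edge of length zero.
\end{itemize}
Contracting the internal edges of length zero makes this tree phylogenetic.
\end{proof}

\section{An algebra that records edge lengths}
\label{sec:algebra}

Fix $n$. Let $C$ be the set of nonempty subsets of $[n]$, and let $\{\delta_A\}_{A \in C}$ be the standard basis of the Euclidean space $\R^C$.

The \define{cluster} $A(e)$ of an edge $e$ in a reduced $n$-tree is the set of leaves whose path to the root uses $e$. The edge with source the leaf $i$ has cluster $\{i\}$, and the root edge has cluster $[n]$. If the source of $e$ is a vertex with children $e_1,\dots,e_k$, then
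\begin{equation}
\label{eq:cluster}
A(e) = A(e_1) \sqcup \cdots \sqcup A(e_k), \qquad k \ge 2 .
\end{equation}
By induction all clusters are nonempty. In particular there are no reduced $0$-trees, so $\T_0$ is empty, and so is $\Phyl_0$ by Lemma \ref{lem:onto}. This proves both theorems for $n = 0$, and from now on we take $n \ge 1$.

\begin{defn}
The \define{length vector} of a weighted $n$-tree $(T,\ell)$ is
\[ \nu(T,\ell) = \sum_e \ell(e)\, \delta_{A(e)} \in \R^C . \]
\end{defn}

\noindent
Contracting an internal edge does not affect the clusters of the other edges. So if that edge has length zero, the length vector is unchanged.

\begin{lemma}
\label{lem:clusters}
Distinct edges of a reduced $n$-tree have distinct clusters. A phylogenetic $n$-tree is determined by its length vector.
\end{lemma}

\begin{proof}
By \eqref{eq:cluster}, clusters increase strictly along any path to the root. Two edges that do not lie on a common path to the root have disjoint clusters. As clusters are nonempty, this proves the first claim. It also shows that if $e$ is not the root edge, the next edge toward the root is the one with the smallest cluster strictly containing $A(e)$. So the set of clusters determines the tree up to isomorphism.

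In a phylogenetic tree the internal edges have positive length. Its clusters are therefore $[n]$, the singletons, and the sets at which its length vector is nonzero. The length of each edge is the coordinate of this vector at the cluster of that edge.
\end{proof}

Here is the key step.

\begin{lemma}
\label{lem:key}
There is a continuous map $\lambda \maps \Phyl_n \to \R^C$ such that
\[ \lambda(\oper{T,\ell}) = \nu(T,\ell) \]
for every weighted $n$-tree $(T,\ell)$.
\end{lemma}

\begin{proof}
Give $C$ the discrete topology, let $X = C \times \R^C$, and define
\[ (A,u)\,(B,v) = (A \cup B,\, u+v), \qquad \phi_t(A,u) = (A,\, u + t\delta_A) . \]
The product is continuous, commutative and associative, and $\phi$ is a continuous action of $[0,\infty)$ on the space $X$. So we have morphisms from $\Com$ and from $[0,\infty)$ to the endomorphism operad $\End(X)$, whose $k$-ary operations are the continuous maps $X^k \to X$. These induce a morphism of topological operads $\alpha \maps \Phyl \to \End(X)$.

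Let $p_i = (\{i\},0) \in X$. For $f \in \Phyl_n$, define $\lambda(f)$ to be the second entry of $\alpha(f)(p_1,\dots,p_n)$. This is continuous in $f$, because $\alpha$ and evaluation at a point are continuous.

Given $(T,\ell)$, write $e' \preceq e$ if the path to the root starting with the edge $e'$ uses $e$. We claim that the value of $\alpha(f_e)$ at $(p_i)_{i \in A(e)}$ is
\[ \Bigl( A(e), \; \sum_{e' \preceq e} \ell(e')\, \delta_{A(e')} \Bigr). \]
If the source of $e$ is the leaf $i$, the value is $\phi_{\ell(e)}(p_i) = (\{i\}, \ell(e)\delta_{\{i\}})$, as claimed. Otherwise, assume the claim for the children $e_1, \dots, e_k$ of the source of $e$. The product of their values has first entry $A(e)$, by \eqref{eq:cluster}, and its second entry is the sum over all $e' \preceq e$ other than $e$ itself. Applying $\phi_{\ell(e)}$ adds the missing term. This proves the claim, and taking $e$ to be the root edge proves the lemma.
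\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bijection}]
The map is onto by Lemma \ref{lem:onto}. Two phylogenetic trees naming the same operation have the same length vector by Lemma \ref{lem:key}, so they are equal by Lemma \ref{lem:clusters}.
\end{proof}

\section{The space of operations}
\label{sec:topology}

Length vectors also give coordinates on $\T_n$. The following estimate, which goes back to \cite{AGPS}, shows that these coordinates induce the right topology.

\begin{lemma}
\label{lem:metric}
For all $x,y \in \T_n$ we have
\[ \|\nu(x) - \nu(y)\| \le d(x,y) \le \sqrt{2}\, \|\nu(x) - \nu(y)\| . \]
Thus $\nu$ is a homeomorphism from $\T_n$ onto the subspace $\nu(\T_n) \subseteq \R^C$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:clusters} we may identify metric trees with their length vectors. Each orthant of $\T_n$ then becomes a coordinate orthant of $\R^C$, with its usual metric. The first inequality holds because no polygonal path is shorter than the straight line.

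For the second, let $z$ be the coordinatewise minimum of $x$ and $y$. Since $0 \le z \le x$, any orthant containing $x$ contains $z$, and likewise for $y$. The vectors $x - z$ and $z - y$ have disjoint supports, so they are orthogonal. Hence
\[ d(x,y) \le \|x - z\| + \|z - y\| \le \sqrt{2}\, \|x - y\| . \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:homeo}]
Let $P_n \subseteq \R^C$ be the subspace of length vectors of phylogenetic $n$-trees. By Theorem \ref{thm:bijection} and Lemmas \ref{lem:clusters} and \ref{lem:key}, the map
\[ \lambda \maps \Phyl_n \to P_n \]
is a continuous bijection.

For a reduced $n$-tree $T$, let $O_T$ be the set of nonnegative vectors supported on the clusters of $T$. Each $u \in O_T$ equals $\nu(T,\ell_u)$, where $\ell_u(e)$ is the coordinate of $u$ at $A(e)$. Contracting internal edges of length zero shows that $O_T \subseteq P_n$, so $P_n$ is the union of the sets $O_T$. They are closed, and there are only finitely many of them because $C$ is finite. By Lemma \ref{lem:key}, on $O_T$ we have
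\[ \lambda^{-1}(u) = \oper{T,\ell_u} , \]
which is continuous in $u$. A map that is continuous on each member of a finite closed cover is continuous, so $\lambda$ is a homeomorphism.

Finally, the external lengths of a phylogenetic tree are arbitrary nonnegative numbers, and they are the coordinates at $\{1\}, \dots, \{n\}$ and $[n]$. The number $m$ of these coordinates is $n+1$ if $n \ge 2$, and $1$ if $n = 1$. Splitting them off and using Lemma \ref{lem:metric}, we obtain
\[ \Phyl_n \cong P_n \cong \nu(\T_n) \times [0,\infty)^m \cong \T_n \times [0,\infty)^m . \qedhere \]
\end{proof}

Baez and Otter also study $\Com + [0,\infty]$, in connection with equilibria of Markov processes and the $W$ construction. Lemmas \ref{lem:onto}, \ref{lem:clusters} and \ref{lem:key} and the first two paragraphs of the last proof never subtract lengths, and they apply verbatim with lengths in $[0,\infty]$ and with $[0,\infty]^C$ in place of $\R^C$. So the space of $n$-ary operations of $\Com + [0,\infty]$ is a union of faces of the cube $[0,\infty]^C$, one for each reduced $n$-tree. In particular it is compact, and $\Phyl_n$ is the dense open subspace where all coordinates are finite.

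\appendix

\section{Existence of the coproduct}
\label{app:existence}

The definition of $\Phyl$ presupposes that the coproduct exists, and we have used nothing about it beyond its universal property. Existence follows from the usual solution set argument \cite[Sec.\ V.6]{Mac}, which we recall to show that it requires no knowledge of trees.

Call an operad $Q$ equipped with morphisms from $\Com$ and $[0,\infty)$ a \define{cocone}. Let $Q' \subseteq Q$ be the suboperad generated by the two images, with the subspace topology. This is again a cocone. Its operations are obtained from those in the images by finitely many compositions and permutations, so there are at most $2^{\aleph_0}$ of them. The cocones with at most $2^{\aleph_0}$ operations have a set of representatives up to isomorphism. Let $\Pi$ be the product of these representatives, formed arity by arity. For any cocone $Q$, projection onto the factor isomorphic to $Q'$ gives a morphism of cocones
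\[ \Pi' \hookrightarrow \Pi \to Q' \hookrightarrow Q . \]
There is no other, since $\Pi'$ is generated by the images of $\Com$ and $[0,\infty)$. Thus $\Pi'$ is the coproduct.

\begin{thebibliography}{9}

\bibitem{AGPS} N.\ Amenta, M.\ Godwin, N.\ Postarnakevich and K.\ St.\ John, Approximating geodesic tree distance, \textsl{Inform.\ Process.\ Lett.} \textbf{103} (2007), 61--65.

\bibitem{BO} J.\ C.\ Baez and N.\ Otter, Operads and phylogenetic trees, \textsl{Theory Appl.\ Categ.} \textbf{32} (2017), 1397--1453. Theorem numbers refer to arXiv:1512.03337.

\bibitem{BHV} L.\ J.\ Billera, S.\ P.\ Holmes and K.\ Vogtmann, Geometry of the space of phylogenetic trees, \textsl{Adv.\ Appl.\ Math.} \textbf{27} (2001), 733--767.

\bibitem{BV} J.\ M.\ Boardman and R.\ M.\ Vogt, \textsl{Homotopy Invariant Algebraic Structures on Topological Spaces}, Lecture Notes in Mathematics \textbf{347}, Springer, Berlin, 1973.

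\bibitem{GJ} E.\ Getzler and J.\ D.\ S.\ Jones, Operads, homotopy algebra and iterated integrals for double loop spaces, arXiv:hep-th/9403055.

\bibitem{Mac} S.\ Mac Lane, \textsl{Categories for the Working Mathematician}, 2nd ed., Springer, New York, 1998.

\bibitem{SS} C.\ Semple and M.\ Steel, \textsl{Phylogenetics}, Oxford University Press, Oxford, 2003.

\bibitem{vdW} B.\ L.\ van der Waerden, Free products of groups, \textsl{Amer.\ J.\ Math.} \textbf{70} (1948), 527--528.

\bibitem{Yau} D.\ Yau, \textsl{Infinity Operads and Monoidal Categories with Group Equivariance}, arXiv:1903.03839.

\end{thebibliography}

\end{document}
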